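\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathrm e}
\newcommand{\ve}{\mathrm v}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title{Non-nested and exact solutions to isoperimetric problems on integer lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
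Briggs and Wells showed that the extremal sets for the vertex- and edge-isoperimetric problems on a Cayley graph on $\Z$ need not be nested, although long intervals are always extremal.
We extend both results to all dimensions.
For each $d\geq2$ and each $r$, we construct a single Cayley graph on $\Z^d$ with $r$-tuples of arbitrarily large sizes whose extremal sets are pairwise non-nested.
For the vertex-boundary, this answers a question of Briggs and Wells.
In the plane, some ordering of the vertices is always optimal for a positive proportion of all sizes, but the best proportion can be arbitrarily small.
The key is to show that, in every Cayley graph on $\Z^d$, the asymptotically optimal sets of Ruzsa and of Barber--Erde are exactly optimal at all large integer scales.
This answers a question of Barber and Erde.
\end{abstract}

\section{Introduction}

Let $B\subseteq\Z^d\setminus\{0\}$ be a finite set generating the group $\Z^d$, and let $G=\cay(\Z^d,B)$ be the directed graph with edges $(x,x+b)$ for $x\in\Z^d$ and $b\in B$.
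A finite set $A\subseteq\Z^d$ has \emph{edge-boundary} and \emph{vertex-boundary}
\[
\partial_{\ed,G}A=\{(x,y)\in E(G):x\in A,\ y\notin A\}
\qquad\text{and}\qquad
\partial_{\ve,G}A=(A+B)\setminus A.
\]
For $i\in\{\ed,\ve\}$, write $\partial^*_{i,G}(n)$ for the least value of $|\partial_{i,G}A|$ over sets of size $n$.
The sets attaining it are \emph{optimal}, and they form the family $\Opt_{i,G}(n)$.

The large-scale shape of an optimal set is governed by the polytopes
\[
W_\ed=\sum_{b\in B}\conv\{0,b\}\qquad\text{and}\qquad W_\ve=\conv(B\cup\{0\}).
\]
Ruzsa~\cite{ruzsa} (for $i=\ve$) and Barber--Erde~\cite{BE} (for $i=\ed$) proved that
\begin{equation}\label{eq:asymp}
\partial^*_{i,G}(n)=(1+o(1))\,d\vol(W_i)^{1/d}n^{1-1/d},
\end{equation}
and that the sets $tW_i\cap\Z^d$ attain this value asymptotically.
We are interested in three questions about exact optimizers.

\begin{question}\label{q}
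Fix $G$ and $i$.
\begin{enumerate}
\item (\cite[Question 1]{BE}) Does $\Z^d$ have an ordering whose initial segments are all optimal?
\item (\cite[Question 4.1]{BW}) When $i=\ve$, does $\Z^d$ have an ordering whose sufficiently long initial segments are all optimal?
\item (\cite[Question 2]{BE}, as described in \cite[Section 4]{BW}) Are the sets $tW_i\cap\Z^d$ optimal for infinitely many sizes?
\end{enumerate}
\end{question}

Optimal orderings are known for several particular graphs; see, for instance, Wang--Wang~\cite{WW}, Bollob\'as--Leader~\cite{BL} and Radcliffe--Veomett~\cite{RV}.
Briggs and Wells~\cite[Theorem 1.2]{BW} gave the first negative answer to part 1.
Given $N$, they found a Cayley graph on $\Z$ and two sizes $N\leq n_1\leq n_2-N$ for which no optimal $n_1$-set lies inside an optimal $n_2$-set.
They also proved that long intervals are optimal in every Cayley graph on $\Z$~\cite[Theorem 1.3]{BW}, so parts 2 and 3 have positive answers when $d=1$.
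Strachan and Swanepoel~\cite{SS} then refuted the edge version of part 2 for every $d\geq2$.
To our knowledge, parts 2 and 3 have remained open for all $d\geq 2$.
The closest general results are the stability theorems of Barber--Erde--Keevash--Roberts~\cite{BEKR} and Mukherjee~\cite{muk}, which describe optimal sets approximately.

Our first theorem replaces the two sizes of Briggs and Wells by any number of sizes, in any dimension.
When $d\geq2$, one graph serves for every $N$.

\begin{theorem}\label{thm:nonnested}
Fix $d\geq2$, $r\geq2$ and $i\in\{\ed,\ve\}$.
There is a finite generating set $B=-B$ of $\Z^d$ such that, with $G=\cay(\Z^d,B)$, for every $N$ there are integers $n_1<\dots<n_r$ satisfying
\begin{itemize}
\item $n_1\geq N$ and $n_{j+1}-n_j\geq N$ for all $j<r$, and
\item whenever $j<l$, no member of $\Opt_{i,G}(n_j)$ is contained in a member of $\Opt_{i,G}(n_l)$.
\end{itemize}
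The same holds for $d=1$ with a set $B$ which depends on $N$, but whose size does not.
\end{theorem}

Thus part 2 of Question~\ref{q} has a negative answer for every $d\geq2$.
Indeed, even $r-1$ orderings together cannot supply optimal sets of all large sizes.
In the plane, we can say how badly a single ordering may fail.

\begin{theorem}\label{thm:plane}
Fix $i\in\{\ed,\ve\}$.
Given $G=\cay(\Z^2,B)$ and an ordering $x_1,x_2,\dots$ of $\Z^2$, call $n$ \emph{good} if $\{x_1,\dots,x_n\}\in\Opt_{i,G}(n)$.
\begin{enumerate}
\item For every $\eps>0$, there is a finite generating set $B=-B$ such that, in every ordering, the good integers have upper density at most $\eps$.
\item For every finite generating set $B$, there is an ordering in which the good integers have positive lower density.
\end{enumerate}
\end{theorem}

In contrast, part 3 of Question~\ref{q} always has a positive answer.

\begin{theorem}\label{thm:wulff}
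Let $d\geq2$, let $B$ be any finite generating set of $\Z^d$, and set $G=\cay(\Z^d,B)$.
\begin{enumerate}
\item For each $i\in\{\ed,\ve\}$, the set $tW_i\cap\Z^d$ is optimal for every sufficiently large integer $t$.
\item For every finite non-empty $X\subseteq\Z^d$ and all sufficiently large $t$, the set of vertices reachable from $X$ in at most $t$ steps is optimal for the vertex-boundary.
In particular, so is every large ball.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:nonnested} and~\ref{thm:wulff} both come from the following inequality, which has no error term.
For a polynomial $p$, set
\[
D_\ed p(t)=p'(t)\qquad\text{and}\qquad D_\ve p(t)=p(t+1)-p(t).
\]

\begin{theorem}\label{thm:poly}
Let $d\geq2$, let $B$ be any finite generating set of $\Z^d$, set $G=\cay(\Z^d,B)$ and fix $i\in\{\ed,\ve\}$.
If $p$ is an integer-valued polynomial with leading term $\vol(W_i)t^d$, then
\[
\partial^*_{i,G}(p(t))\geq D_ip(t)
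\]
for every sufficiently large integer $t$.
\end{theorem}

In Section~\ref{sec:construction}, we deduce Theorem~\ref{thm:nonnested} from Theorem~\ref{thm:poly} and prove the first part of Theorem~\ref{thm:plane}.
Section~\ref{sec:optimal}, which does not depend on Section~\ref{sec:construction}, proves the remaining results with the help of a stability estimate established in Appendix~\ref{sec:stability}.
Section~\ref{sec:remarks} lists open problems.

\subsection{Notation and preliminaries}

We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$, and $tX$ always denotes a dilate.
Once $B$ and $i$ are fixed, we abbreviate
\[
f(A)=|\partial_{i,G}A|,\quad \varphi(n)=\partial^*_{i,G}(n),\quad W=W_i,\quad \omega=\vol(W),\quad D=D_i,\quad B_0=B\cup\{0\},
\]
and let $h(\nu)=\max_{x\in W}\nu\cdot x$.
Implied constants may depend on $B$ and on any other data that have been fixed.
Set $\U=\{\{0,b\}:b\in B\}$ if $i=\ed$, and $\U=\{B_0\}$ if $i=\ve$.
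In both cases,
\begin{equation}\label{eq:f}
f(A)=\sum_{U\in\U}\bigl(|A+U|-|A|\bigr).
\end{equation}
Two simple facts will be used repeatedly.
\begin{enumerate}
\item[(P1)] In any translation-invariant total order on $\Z^d$, deleting $\max A$ from $A$ does not increase $f(A)$, since $A+U$ loses the point $\max A+\max U$.
Hence $\varphi$ is non-decreasing.
\item[(P2)] For fixed $R$, only $O(f(A))$ lattice points are within distance $R$ of both $A$ and $\Z^d\setminus A$.
Indeed, $|A\triangle(A+b)|\leq2f(A)$ for $b\in B$.
Since $B$ generates $\Z^d$, it follows that $|A\triangle(A+x)|=O(f(A))$ for each fixed $x\in\Z^d$.
\end{enumerate}

\section{Construction of pairwise non-nested extremal sets}\label{sec:construction}

Fix $d\geq2$ and a positive integer $a$ coprime to $6$.
Put $a_1=a$ and $a_2=\dots=a_d=a+2$, and define
\begin{align*}
B&=\{\pm m\e_j:j\in[d],\ m\in[a_j]\}, & w_j&=a_j(a_j+1) &&\text{if }i=\ed,\\
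B&=\{x\in\Z^d\setminus\{0\}:|x_j|\leq a_j\text{ for all }j\}, & w_j&=2a_j &&\text{if }i=\ve.
\end{align*}
The first set has the same form as the example of Strachan and Swanepoel~\cite{SS}, in which $(a_1,\dots,a_d)=(2,1,\dots,1)$, but we use it differently.
In both cases, $W$ is a box with side lengths $w_1,\dots,w_d$, so $\omega=\prod_jw_j$.
Moreover,
\[
w_j\geq2a\ \text{ for all }j,\qquad\text{whereas}\qquad\gcd(w_1,w_2)=2.
\]
The first property will force the boundary to grow in large steps along a chain of optimal sets.
The second will make $\varphi$ grow in steps of size $2$.

\subsection{Weighted projections}

For $J\subseteq[d]$, let $\pi_J$ delete the coordinates in $J$, and put $w_J=\prod_{j\in J}w_j$.
Define
\[
\sigma(A)=\sum_Jw_J|\pi_JA|,
\]
where $J$ runs over the singletons if $i=\ed$ and over all non-empty subsets of $[d]$ if $i=\ve$.
A \emph{down-set} is a finite subset of $\Z_{\geq1}^d$ which is closed downwards in the coordinatewise order.
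Call $n$ \emph{flat} if $n>a+2$ and $\varphi(n-a-2)=\varphi(n)$.

\begin{lemma}\label{lem:sigma}
We have $f(A)=\sigma(A)$ in each of the following situations:
\begin{enumerate}
\item $A$ is a down-set, and every axis-parallel line meeting $A$ contains at least $a+2$ points of $A$;
\item $A$ is optimal and $|A|$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the standard compression in direction $j$: on each line parallel to $\e_j$, the $m$ points of $A$ are replaced by the points with $x_j\in[m]$.
Finitely many compressions turn any finite set into a down-set of the same size.
\medskip

\textbf{Case 1:} $i=\ve$.
Let $L_j=\{m\e_j:m\in\Z,\ |m|\leq a_j\}$, so $B_0=L_1+\dots+L_d$.
For $j\notin J$ and finite $X$, counting along lines parallel to $\e_j$ gives
\[
|\pi_J(X+L_j)|\geq|\pi_JX|+w_j|\pi_{J\cup\{j\}}X|.
\]
If $X$ is a translate of a down-set, then equality holds and $X+L_j$ is again such a translate.
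Removing the summands $L_j$ one at a time, we find that $f\geq\sigma$, with equality on down-sets.

Compression in direction $j$ preserves $\pi_JA$ if $j\in J$.
If $j\notin J$, then each line of $\pi_JA$ in direction $j$ is a union of images of lines of $A$.
It is at least as large as the largest of them, and after compression it is exactly that large.
So compression does not increase $\sigma$, and $\varphi(|A|)\leq\sigma(A)\leq f(A)$ for every $A$.
Both claims follow.
\medskip

\textbf{Case 2:} $i=\ed$.
Put $\gamma_j(m)=2\sum_{s=1}^m(a_j-s+1)_+$.
This function is concave and non-decreasing, it is positive for $m\geq1$, and it equals $w_j$ for $m\geq a_j$.
On a line parallel to $\e_j$, the $s$th highest point of $A$ sends at least $(a_j-s+1)_+$ boundary edges upwards, and similarly downwards.
Therefore
\[
f(A)\geq\tilde\sigma(A):=\sum_j\sum_{\ell\parallel\e_j}\gamma_j(|A\cap\ell|),
\]
with equality on down-sets.
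This proves the first claim.

Compression in direction $j$ preserves the $j$th term of $\tilde\sigma$.
For $l\neq j$, consider a plane parallel to $\e_j$ and $\e_l$, in which the columns of $A$ (parallel to $\e_j$) have sizes $c_1,c_2,\dots$.
The $m$ largest rows contain at most $\sum_s\min\{c_s,m\}$ points, with equality after compression.
The new row sizes thus majorize the old ones, so by concavity the $l$th term does not increase.
Hence $\varphi(|A|)\leq\tilde\sigma(A)\leq f(A)$ for every $A$.

Now let $A$ be optimal, with $n=|A|$ flat.
If some axis-parallel line contained between $1$ and $a+1$ points of $A$, then deleting them would strictly decrease $\tilde\sigma$, giving $\varphi(n-a-2)<\varphi(n)$.
There is therefore no such line, and $f(A)=\tilde\sigma(A)=\sigma(A)$.
\end{proof}

Projections respect inclusion and every weight is at least $2a$, so we obtain the following.

\begin{cor}\label{cor:jump}
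If $A\subseteq A'$ are optimal sets of flat sizes, then $f(A')-f(A)$ is either $0$ or at least $2a$.
\end{cor}

Next we find flat sizes at which $\varphi$ can be computed.

\begin{prop}\label{prop:values}
Fix integers $u,v\geq0$ and set $p(t)=\omega t^d-(w_2u+w_1v)t+uv$.
For all large $t$, the integer $p(t)$ is flat and $\varphi(p(t))=D(\omega t^d)-(w_2u+w_1v)$.
\end{prop}
\begin{proof}
The box $\prod_j[w_jt]$ has $\omega t^d$ points, and $\sigma$ takes the value $D(\omega t^d)$ on it.
In the two-dimensional face on which $x_j=w_jt$ for all $j\geq3$, keep only the points with $x_1\leq w_1t-u$ and $x_2\leq w_2t-v$.
The resulting down-set $A$ has $p(t)$ points.
The projection $\pi_{\{1\}}$ has lost $v$ points, $\pi_{\{2\}}$ has lost $u$ points, and the other projections in $\sigma$ are unchanged.
By Lemma~\ref{lem:sigma}, $f(A)=Dp(t)$ for large $t$.
Theorem~\ref{thm:poly}, applied to $p-a-2$, now gives
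\[
Dp(t)\leq\varphi(p(t)-a-2)\leq\varphi(p(t))\leq f(A)=Dp(t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonnested}}

Suppose first that $d\geq2$, and take $a\geq r$.
Since $\gcd(w_1,w_2)=2$, for a large even integer $c$ there are integers $u_j,v_j\geq0$ with $w_2u_j+w_1v_j=c-2j$ for each $j\in[r]$.
Let $p_j$ be the corresponding polynomial from Proposition~\ref{prop:values}, and set $n_j=p_j(t)$ with $t$ large.
Then $n_1$ is large and $n_{j+1}-n_j=2t+O(1)$.
Each $n_j$ is flat, and for $j<l$ we have
\[
0<\varphi(n_l)-\varphi(n_j)=2(l-j)<2a.
\]
Corollary~\ref{cor:jump} completes the proof for $d\geq2$.
\medskip

For $d=1$, we wrap the planar example onto $\Z$, as Briggs and Wells~\cite{BW} do with the usual grids.
Take $B\subseteq\Z^2$ and $n_1,\dots,n_r$ as above.
Set $m=2(a+2)n_r$ and $\Omega=\{-m,\dots,m\}^2$, and let $\psi(x,y)=x+(2m+2a+5)y$.
Then $\psi(B)$ is symmetric and contains $1$.
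Since $\psi$ is injective on $\Omega+B_0$, it maps each subset of $\Omega$ to a set of the same size and the same boundary size in $\cay(\Z,\psi(B))$.

In either graph, we claim that any two points of an optimal set are joined within that set by steps from $B_0-B_0$ (respectively, from its image).
Otherwise the set splits into non-empty parts $A_1,A_2$ with disjoint closed out-neighbourhoods, and its boundary has size $f(A_1)+f(A_2)$.
Using the lexicographic order, translate $A_2$ so that $\min A_2=\max A_1+b$ for some positive generator $b$.
The parts stay disjoint, and by~\eqref{eq:f} the boundary strictly decreases, a contradiction.

So an optimal set which contains $0$ and has at most $n_r$ points lies in $\Omega$ (respectively, in $\psi(\Omega)$).
The two graphs therefore have the same minimum boundary for every size up to $n_r$.
A nested pair of optimal subsets of $\Z$ of sizes $n_j<n_l$ could be translated to contain $0$ and then pulled back to a nested pair of optimal subsets of $\Z^2$, which is impossible.
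\qed

\subsection{Proof of the first part of Theorem~\ref{thm:plane}}

Take $d=2$.
Put $\kappa=0$ if $i=\ed$ and $\kappa=\omega$ if $i=\ve$.
A set meeting $x$ columns and $y$ rows has $\sigma=w_2x+w_1y+\kappa$.
By Lemma~\ref{lem:sigma} and the AM--GM inequality, $\varphi(n)\geq2\sqrt{\omega n}+\kappa$ for flat $n$.

Conversely, let $s$ be the least even integer with $s\geq2\sqrt{\omega(n+\omega)}$.
Choose integers $x,y$ with $w_2x+w_1y=s$ and $|w_2x-s/2|\leq\omega$.
Then $\omega xy\geq s^2/4-\omega^2\geq\omega n$.
For all large $n$, the rectangle $[x]\times[y]$ and (P1) give $\varphi(n)\leq s+\kappa\leq2\sqrt{\omega n}+\kappa+3$.

These two bounds show that at most $3\sqrt{N/\omega}+O(1)$ flat integers $n\leq N$ share any one value of $\varphi$.
Fix an ordering.
By Corollary~\ref{cor:jump}, $\varphi$ takes at most $\varphi(N)/(2a)+1=\sqrt{\omega N}/a+O(1)$ values on the good flat integers $n\leq N$.
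Finally, at most $(a+2)(\varphi(N)+1)=O(\sqrt N)$ integers $n\leq N$ are not flat.
Hence there are at most $3N/a+O(\sqrt N)$ good integers up to $N$, and it suffices to take $a\geq3/\eps$.
\qed

\section{Dilates are eventually optimal}\label{sec:optimal}

From now on, $d\geq2$ and $B$ is arbitrary.
Define
\[
I(x)=d\omega^{1/d}x^{1-1/d}\quad\text{if }i=\ed,\qquad I(x)=(x^{1/d}+\omega^{1/d})^d-x\quad\text{if }i=\ve.
\]
In both cases $I$ is increasing and concave, with $I'(x)=O(x^{-1/d})$ and $I''(x)=O(x^{-1-1/d})$ for $x\geq1$.
Any polynomial $p$ with leading term $\omega t^d$ differs from some $\omega(t+\beta)^d$ by a polynomial of degree at most $d-2$.
Since $D(\omega(t+\beta)^d)=I(\omega(t+\beta)^d)$ for large $t$, it follows that
\begin{equation}\label{eq:Dp}
Dp(t)=I(p(t))+O(t^{d-3}).
\end{equation}
We need a stability theorem at this level of precision.

\begin{theorem}\label{thm:stability}
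We have $\varphi(n)\geq I(n)-O(n^{1-3/d})$.
Furthermore, fix $M>0$.
If $|A|=n$ and $f(A)\leq I(n)+Mn^{1-3/d}$, then some lattice translate of $A$ has only $O(n^{1-1/d})$ points outside $(n/\omega)^{1/d}W$.
\end{theorem}

The relative error in the boundary here is $O(n^{-2/d})$.
The corresponding error in the stability theorems of~\cite{BEKR,muk} is $O(n^{-1/(2d)})$, which is too large for our argument.
Theorem~\ref{thm:stability} is proved in Appendix~\ref{sec:stability}.

The plan is to trim an optimal set of size $p(t)$ until it fits inside a translate of $(t+O(1))W$, and then to lift it to a higher-dimensional graph whose isoperimetric problem has been solved.
We start with that graph.

\subsection{The standard generators}

For $k\geq1$, let $f_k$ and $\varphi_k$ denote $f$ and $\varphi$ for $\cay(\Z^k,\{\e_1,\dots,\e_k\})$, and set $\varphi_0(0)=\varphi_0(1)=0$.
For $j\in\Z$, define $q_{0,j}=1$ and
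\[
q_{k,j}(t)=\prod_{l=0}^{k-1}\Bigl(t+\Bigl\lfloor\frac{j+l}k\Bigr\rfloor\Bigr)\quad\text{if }i=\ed,
\qquad
q_{k,j}(t)=\binom{t+j+k}k\quad\text{if }i=\ve.
\]
These count the points of a box whose sides differ by at most one, and of the simplex $\{x\in\Z_{\geq0}^k:\sum_lx_l\leq t+j\}$, respectively.
In each case the boundary has size $Dq_{k,j}(t)$.
Passing from $j$ to $j+1$ adds one face, and $q_{k,j+1}-q_{k,j}=q_{k-1,j'}$ for some $j'$.

We use the following classical result.
For $i=\ve$ it is Macaulay's theorem~\cite{mac} that lexicographic segments of monomials have the smallest upper shadow.
For $i=\ed$ it is the edge-isoperimetric theorem for the grid~\cite{BL}; see~\cite{AL,LR} for this recursive description.

\begin{theorem}\label{thm:classical}
The graph $\cay(\Z^k,\{\e_1,\dots,\e_k\})$ has a chain of optimal sets, one of each size.
The chain passes through the boxes (if $i=\ed$) or simplices (if $i=\ve$) above, and it fills each new face according to the chain for $k-1$.
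\end{theorem}

Consequently, for fixed $k\geq1$ and $j$, with $q=q_{k,j}$ and $t$ large,
\begin{align}
\varphi_k(q(t)+n)&=Dq(t)+\varphi_{k-1}(n)&&\text{for }0\leq n\leq q_{k,j+1}(t)-q(t),\label{eq:rec}\\
\varphi_k(n)&\geq n\,Dq(t)/q(t)&&\text{for }0\leq n\leq q(t).\label{eq:lym}
\end{align}
To see~\eqref{eq:lym}, take an optimal $n$-set inside the box or simplex.
In a box with sides $\ell_1,\dots,\ell_k$, it meets at least $n/\ell_s$ lines in direction $s$, and $\sum_s1/\ell_s=Dq(t)/q(t)$.
In the simplex, regard its points as monomials of degree $\ell=t+j$ in $k+1$ variables, and weight each pair $(\mu,x_s\mu)$ by the exponent of $x_s$ in $x_s\mu$.
Each $\mu$ sends weight $\ell+k+1$, and each monomial of degree $\ell+1$ receives at most $\ell+1$.
So the boundary has size at least $nk/(\ell+1)=nDq(t)/q(t)$.

The next lemma is modelled on the numerical content of Gotzmann's theorem~\cite{gotz} that Hilbert functions eventually attain Macaulay's bound.

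\begin{lemma}\label{lem:persist}
Let $k\geq0$, and let $p$ be a polynomial with $0<p(t)\leq q_{k,j}(t)$ for some $j$ and all large $t$.
Then, for all large $t$ and all integers $0\leq n\leq p(t)$,
\[
\varphi_k(n)\geq Dp(t)-\frac{k+1}t\bigl(p(t)-n\bigr).
\]
\end{lemma}
\begin{proof}
We induct on $k$.
If $k=0$, then $p$ is constant and the claim is clear.
Let $k\geq1$.
As $\deg p\leq k$, we have $Dp(t)/p(t)\leq(k+o(1))/t$.
\medskip

\textbf{Case 1:} $\lim_{t\to\infty}p(t)/q_{k,0}(t)<1$.
Choose $\theta\in(0,1)$ with $p(t)\leq q_{k,0}(\lfloor\theta t\rfloor)$ for large $t$.
By~\eqref{eq:lym},
\[
\varphi_k(n)\geq n\,\frac{k+o(1)}{\theta t}\geq n\,\frac{Dp(t)}{p(t)}
=Dp(t)-\frac{Dp(t)}{p(t)}\bigl(p(t)-n\bigr),
\]
which suffices.
\medskip

\textbf{Case 2:} $p$ and $q_{k,0}$ have the same leading term.
The coefficient of $t^{k-1}$ in $q_{k,j}$ tends to $-\infty$ as $j\to-\infty$.
We may therefore choose $j$ so that $q=q_{k,j}$ satisfies $q(t)<p(t)\leq q_{k,j+1}(t)$ for large $t$.
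The induction hypothesis applies to $p-q$, so
\begin{equation}\label{eq:ind}
\varphi_{k-1}(m)\geq Dp(t)-Dq(t)-\frac kt\bigl(p(t)-q(t)-m\bigr)\qquad\text{for }0\leq m\leq p(t)-q(t).
\end{equation}
If $n\geq q(t)$, take $m=n-q(t)$ and use~\eqref{eq:rec}.
If $n<q(t)$, then~\eqref{eq:lym} gives $\varphi_k(n)\geq Dq(t)-\frac{k+1}t(q(t)-n)$, and adding~\eqref{eq:ind} with $m=0$ finishes the proof.
\end{proof}

\subsection{Lifting to the standard generators}

For the rest of this section, write $B=\{b_1,\dots,b_k\}$, and let $\Phi\colon\Z^k\to\Z^d$ be the homomorphism with $\Phi(\e_j)=b_j$.
Set
\[
T_t=\{0,\dots,t\}^k\quad\text{if }i=\ed,\qquad
T_t=\Bigl\{x\in\Z_{\geq0}^k:\sum_jx_j\leq t\Bigr\}\quad\text{if }i=\ve,
\]
and let $S_t=\Phi(T_t)$.
The polynomial $\tau(t)=|T_t|$ satisfies $f_k(T_t)=D\tau(t)$.

A theorem of Khovanskii~\cite{khov}, in the form proved by Nathanson--Ruzsa~\cite{NR}, says that for finite non-empty sets $U_1,\dots,U_m$ in an abelian group, the size of the sum of $t_1$ copies of $U_1$, \dots, $t_m$ copies of $U_m$ is a polynomial in $(t_1,\dots,t_m)$ once all $t_j$ are large.
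Applying it to the members of $\U$, we obtain a polynomial $s$ with
\begin{equation}\label{eq:S}
|S_t|=s(t)\qquad\text{and}\qquad f(S_t)=Ds(t)\qquad\text{for large }t.
\end{equation}
For $i=\ve$, the second identity holds because $S_t+B_0=S_{t+1}$.
For $i=\ed$, the multivariate polynomial is bounded by $\prod_j(t_j+1)$, so it has degree at most one in each variable.
Hence $|S_t+\{0,b_j\}|-|S_t|$ is its $j$th partial derivative at $(t,\dots,t)$, and these derivatives sum to $s'(t)$.

The next lemma is a combinatorial form of passing to an initial ideal.
Lexicographically least preimages are used in a similar way in~\cite{NR}, and Eliahou--Mazumdar~\cite{EM} previously applied Macaulay's theorem to sumsets.

\begin{lemma}\label{lem:lift}
If $A\subseteq S_t$, then $f(A)\geq f(S_t)-f_k(T_t)+\varphi_k\bigl(|T_t|-|S_t|+|A|\bigr)$.
\end{lemma}
\begin{proof}
Write $S=S_t$ and $T=T_t$.
For each $x\in S\setminus A$, delete from $T$ the lexicographically least point of $T\cap\Phi^{-1}(x)$.
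The remaining set $\hat A$ satisfies $|T|-|\hat A|=|S|-|A|$.

Let $V\subseteq\Z^k$ be finite and let $U=\Phi(V)$.
Given $x\in(S+U)\setminus(A+U)$, let $y$ be the least point of $T+V$ with $\Phi(y)=x$.
Suppose that $y=z+v$ with $z\in\hat A$ and $v\in V$.
Then $\Phi(z)\in S\setminus A$.
Since $z$ was not deleted, there is some $z'<z$ in $T$ with $\Phi(z')=\Phi(z)$, and $z'+v$ contradicts the choice of $y$.
So $y\notin\hat A+V$.
As $x\mapsto y$ is injective,
\[
|S+U|-|A+U|\leq|T+V|-|\hat A+V|.
\]
Use this with each $V=\{0,\e_j\}$ if $i=\ed$, and with $V=\{0,\e_1,\dots,\e_k\}$ if $i=\ve$.
By~\eqref{eq:f}, we get $f(S)-f(A)\leq f_k(T)-f_k(\hat A)$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:inside}
Fix an integer $C\geq0$ and a polynomial $p$ as in Theorem~\ref{thm:poly}.
For all large $t$, every $A\subseteq(t+C)W\cap\Z^d$ with $|A|\leq p(t)$ satisfies
\[
f(A)\geq Dp(t)-\frac{k+1}t\bigl(p(t)-|A|\bigr).
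\]
\end{prop}
\begin{proof}
We first recall the standard argument that $tW\cap\Z^d$ has a translate inside $S_{t+O(1)}$.
Write $x\in tW\cap\Z^d$ as $\sum_j\lambda_jb_j$ with $\lambda\in\conv T_t$.
Then $x-\sum_j\lfloor\lambda_j\rfloor b_j$ belongs to a fixed finite subset of $\Z^d$.
It therefore equals $\sum_jm_jb_j$ for integers $|m_j|\leq c$, where $c$ depends only on $B$.
Thus $x+c\sum_jb_j\in S_{t+2kc}$.

By Ehrhart's theorem, $|tW\cap\Z^d|$ is a polynomial with leading term $\omega t^d$.
We may thus increase $C$ so that $p(t)\leq|(t+C)W\cap\Z^d|$ for large $t$.
With $C'=C+2kc$, we then have $p(t)\leq s(t+C')$, and after a translation $A\subseteq S_{t+C'}$.
The polynomial
\[
\hat p(t)=\tau(t+C')-s(t+C')+p(t)
\]
is eventually positive and at most $\tau(t+C')$, which is one of the $q_{k,j}(t)$.
By Lemma~\ref{lem:lift} and~\eqref{eq:S},
\[
f(A)\geq Dp(t)-D\hat p(t)+\varphi_k\bigl(\hat p(t)-(p(t)-|A|)\bigr).
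\]
Now apply Lemma~\ref{lem:persist} to $\hat p$.
\end{proof}

\subsection{Trimming an optimal set}

Proposition~\ref{prop:inside} loses $(k+1)/t$ for each missing point.
We show that deleting the points far outside $tW$ saves at least this much per point.

By a \emph{facet normal} we mean a primitive integer outer normal $\nu$ to a facet of $W$.
Given $\nu$, a set $X$ and $j\in\Z$, write $X_j=\{x\in X:\nu\cdot x=j\}$, and define $X_{\leq j}$ and $X_{>j}$ analogously.

\begin{lemma}\label{lem:layers}
For every facet normal $\nu$, finite $X\subseteq\Z^d$ and $c\in\Z$,
\[
f(X)\geq f(X_{\leq c})+\sum_{j>c,\ X_j\neq\varnothing}|X_j|^{1-1/(d-1)}.
\]
\end{lemma}
\begin{proof}
If $v_1,\dots,v_{d-1}\in\Z^d$ are linearly independent and orthogonal to $\nu$, and $X_j\neq\varnothing$, then
\begin{equation}\label{eq:LW}
\max_l|(X_j+v_l)\setminus X_j|\geq|X_j|^{1-1/(d-1)}.
\end{equation}
Indeed, split $X_j$ along the cosets of the group generated by the $v_l$.
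By the Loomis--Whitney~\cite{LW} and AM--GM inequalities, each non-empty piece $Y$ has $\sum_l|(Y+v_l)\setminus Y|\geq(d-1)|Y|^{1-1/(d-1)}$.
Summing over the pieces gives~\eqref{eq:LW}.

Suppose that $i=\ve$, and let $F=\{b\in B_0:\nu\cdot b=h(\nu)\}$.
The set $X_{\leq c}+B_0$ and the sets $X_j+F$ with $j>c$ are pairwise disjoint subsets of $X+B_0$.
Hence $f(X)\geq f(X_{\leq c})+\sum_{j>c}(|X_j+F|-|X_j|)$.
Since $F$ contains $d$ affinely independent points, \eqref{eq:LW} applies.

Suppose that $i=\ed$.
Then $|(X+b)\setminus X|$ is the number of maximal arithmetic progressions with step $b$ in $X$.
If $\nu\cdot b\neq0$, this number does not increase on passing to $X_{\leq c}$.
If $\nu\cdot b=0$, it is additive over the layers $X_j$.
The facet with normal $\nu$ is a translate of $\sum_{\nu\cdot b=0}\conv\{0,b\}$, so the generators of the second kind span $\nu^\perp$, and \eqref{eq:LW} applies again.
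\end{proof}

\begin{prop}\label{prop:trim}
Fix $p$ as in Theorem~\ref{thm:poly}.
There is an integer $C\geq0$ such that the following holds for large $t$.
If $|A|=p(t)$ and $f(A)\leq Dp(t)$, then some $A'\subseteq A$ has a lattice translate inside $(t+C)W$ and satisfies
\[
f(A)\geq f(A')+\frac{k+1}t|A\setminus A'|.
\]
\end{prop}
\begin{proof}
We have $(p(t)/\omega)^{1/d}=t+O(1)$.
By~\eqref{eq:Dp} and Theorem~\ref{thm:stability}, we may translate $A$ so that $|A\setminus tW|=O(t^{d-1})$.

Fix a facet normal $\nu$.
Put $R=\max_{b\in B}|\nu\cdot b|$ and $\eps=(2k+1)^{-1}(k+1)^{1-d}$.
By the pigeonhole principle, there is an integer $c=c_\nu$ with $th(\nu)+2R\leq c\leq th(\nu)+O(1)$ such that the slab $|\nu\cdot x-c|\leq2R$ contains at most $\eps t^{d-1}$ points of $A$.
For $U\in\U$, every point of $(A_{\leq c}+U)\cap(A_{>c}+U)$ is the sum of a point of $A$ in this slab and an element of $U$.
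By~\eqref{eq:f},
\[
f(A_{\leq c})+f(A_{>c})\leq f(A)+2k\eps t^{d-1}.
\]
Since $|A_{\leq c}|=(1-o(1))\omega t^d$, estimate~\eqref{eq:asymp} gives $f(A_{\leq c})\geq(1-o(1))d\omega t^{d-1}\geq f(A)-o(t^{d-1})$.
Therefore
\[
f(A_{>c})\leq(2k+1)\eps t^{d-1}=\Bigl(\frac t{k+1}\Bigr)^{d-1}.
\]

Choose $b\in B$ with $\nu\cdot b\neq0$.
For $j>c$, the points of $A_j$ lie in distinct cosets of $\Z b$, and each of these cosets contains a point of $(A_{>c}+b)\setminus A_{>c}$.
Thus $|A_j|\leq(t/(k+1))^{d-1}$ for all $j>c$.
Lemma~\ref{lem:layers} now shows that every $X\subseteq A$ satisfies
\[
f(X)\geq f(X_{\leq c})+\frac{k+1}t|X_{>c}|.
\]

Applying this for each facet normal in turn gives the required inequality for
\[
A'=\{x\in A:\nu\cdot x\leq c_\nu\text{ for every facet normal }\nu\}.
\]
Finally, $c_\nu-th(\nu)$ is bounded by a constant $C_0$.
Scaling a rational interior point of $W$ gives an integer $C\geq 1$ and a lattice point $z$ with $\nu\cdot z\leq Ch(\nu)-C_0$ for all facet normals $\nu$.
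Then $A'+z\subseteq(t+C)W$.
\end{proof}

\subsection{Proofs of the remaining theorems}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $t$ be large and let $A$ be an optimal set of size $p(t)$.
We may suppose that $f(A)\leq Dp(t)$.
Take $A'$ from Proposition~\ref{prop:trim} and apply Proposition~\ref{prop:inside} to a translate of it.
This gives
\[
f(A)\geq f(A')+\frac{k+1}t\bigl(p(t)-|A'|\bigr)\geq Dp(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wulff}]
Let $Q_t=tW\cap\Z^d$, and let $p(t)=|Q_t|$ be its Ehrhart polynomial.
By Theorem~\ref{thm:poly}, the first part will follow once we show that $f(Q_t)\leq Dp(t)$.
For $i=\ve$, this holds because $Q_t+B_0\subseteq Q_{t+1}$.

For $i=\ed$, we use Stanley's formula~\cite{stanley}.
For positive integers $t_j$, the number of lattice points in $\sum_j\conv\{0,t_jb_j\}$ is
\[
P(t_1,\dots,t_k)=\sum_Jm_J\prod_{j\in J}t_j.
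\]
Here $J$ ranges over the sets for which $(b_j)_{j\in J}$ is linearly independent, and $m_J$ is the greatest common divisor of the maximal minors of that matrix.
The set $Q_t+\{0,b_j\}$ lies in the zonotope obtained by raising $t_j$ from $t$ to $t+1$.
Since $P$ has degree at most one in each variable, $f(Q_t)\leq\sum_j\frac{\partial P}{\partial t_j}(t,\dots,t)=p'(t)$.

In the second part, $i=\ve$ and the set in question is $X+S_t$.
Khovanskii~\cite{khov} proved that its size is eventually a polynomial $p(t)$ with leading term $\omega t^d$.
Its vertex-boundary has size $p(t+1)-p(t)$, so Theorem~\ref{thm:poly} applies once more.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:plane}]
Let $d=2$ and let $p$ be the Ehrhart polynomial of $W$.
Choose an integer $m\geq1$ and a lattice point $z$ in the interior of $mW$.
The sets $A^{(t)}=t(mW-z)\cap\Z^2$ are nested and exhaust $\Z^2$.
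They have size $p(mt)$, and $f(A^{(t)})\leq Dp(mt)$ by the previous proof.

Fix a facet normal $\nu$ and a translation-invariant total order which compares points first by $\nu\cdot x$.
The side of $t(mW-z)$ with normal $\nu$ contains more than $mt$ lattice points, none of which is in $A^{(t-1)}$.
For $0\leq j\leq mt/2$, delete the $j$ largest points of $A^{(t)}$.
The resulting set contains $A^{(t-1)}$, and its boundary has size at most $Dp(mt)$ by (P1).
On the other hand, $I'(x)=\sqrt{\omega/x}$, so Theorem~\ref{thm:stability} and~\eqref{eq:Dp} give
\[
\varphi(p(mt)-j)\geq I(p(mt))-\tfrac12-o(1)=Dp(mt)-\tfrac12-o(1).
\]
Boundary sizes are integers, so all of these sets are optimal once $t$ is large.
They form a chain, which we refine to an ordering of $\Z^2$.
At least $(1-o(1))mt^2/4$ of the first $p(mt)\sim\omega m^2t^2$ integers are then good.
Hence the lower density is at least $1/(4m\omega)$.
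\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In dimension one, some ordering is optimal for all but finitely many sizes~\cite{BW}.
In dimension two, Theorem~\ref{thm:plane} shows that a positive proportion, depending on $B$, is all that can be guaranteed.
We have not proved either half of that theorem in higher dimensions.

\begin{question}
Let $d\geq3$.
Does every Cayley graph on $\Z^d$ have an ordering whose initial segments are optimal for a set of sizes of positive lower density?
\end{question}

We have also made no attempt to estimate the threshold in Theorem~\ref{thm:wulff}.

\begin{question}
How large must $t$ be, in terms of $d$ and $\max_{b\in B}\|b\|_\infty$, to ensure that $tW_i\cap\Z^d$ is optimal?
\end{question}

\appendix

\section{The stability estimate}\label{sec:stability}

This appendix contains the proof of Theorem~\ref{thm:stability}.
For $E\subseteq\R^d$ of finite perimeter and finite positive volume, with outer unit normal $\nu_E$, define
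\[
P_W(E)=\int_{\partial^*E}h(\nu_E)\,d\mathcal H^{d-1},\qquad
\alpha(E)=\inf_{z\in\R^d}\frac{\vol\bigl(E\triangle(z+(\vol(E)/\omega)^{1/d}W)\bigr)}{\vol(E)}.
\]
As in~\cite{BEKR,CL,muk}, the continuous input is the quantitative Wulff inequality.

\begin{theorem}[Figalli--Maggi--Pratelli~{\cite[Theorem 1.1]{FMP}}]\label{thm:FMP}
There is $c_d>0$ such that every such $E$ satisfies
\[
P_W(E)\geq d\omega^{1/d}\vol(E)^{1-1/d}\bigl(1+c_d\alpha(E)^2\bigr).
\]
\end{theorem}

Write $\bar A=A+[0,1)^d$.
In both claims of Theorem~\ref{thm:stability}, we may assume that $n=|A|$ is large and that $f(A)=O(n^{1-1/d})$.
For the second claim, it is enough to find $E\subseteq\R^d$ with
\begin{equation}\label{eq:goal}
\vol(E\triangle\bar A)=O(n^{1-1/d})\qquad\text{and}\qquad\alpha(E)=O(n^{-1/d}).
\end{equation}
Indeed, $\bar A$ then differs by volume $O(n^{1-1/d})$ from some $z+\rho W$ with $\rho=(n/\omega)^{1/d}+O(1)$.
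This remains true if we round $z$ to a lattice point and replace $\rho$ by $(n/\omega)^{1/d}$.
Only $O(n^{1-1/d})$ unit cubes meet the boundary of that polytope, so the claim follows.

\subsection{The edge-boundary}

We smooth $\bar A$ with the box spline~\cite{box} whose directions are the generators.
The advantage of this kernel is that the perimeter estimate has no error term.
Let $\mu_b$ be the uniform probability measure on $\conv\{0,b\}$.
Let $g$ be the convolution of $1_{\bar A}$ with all of the $\mu_b$, and let $\mu^b$ be the convolution of the $\mu_{b'}$ with $b'\neq b$.
Then $0\leq g\leq1$ and $\int g=n$, and in the sense of distributions
\[
-b\cdot\nabla g=(1_{\bar A+b}-1_{\bar A})*\mu^b.
\]
Since $B$ spans $\R^d$, the function $g$ is Lipschitz.
Also $\int(-b\cdot\nabla g)_+\leq|(A+b)\setminus A|$.
Put $E_s=\{g>s\}$ for $0<s<1$.
As $h(\xi)=\sum_b(b\cdot\xi)_+$, the coarea formula and Theorem~\ref{thm:FMP} give
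\[
f(A)\geq\int h(-\nabla g)=\int_0^1P_W(E_s)\,ds\geq\int_0^1I(\vol E_s)\bigl(1+c_d\alpha(E_s)^2\bigr)\,ds.
\]

The functions $g$ and $1_{\bar A}$ agree outside a bounded neighbourhood of the boundary of $\bar A$.
By (P2), $\vol(E_s\triangle\bar A)=O(n^{1-1/d})$ uniformly in $s$, and so
\[
I(\vol E_s)=I(n)+I'(n)(\vol E_s-n)+O(n^{1-3/d}).
\]
The linear term integrates to zero because $\int_0^1\vol E_s\,ds=n$.
Thus, for some constant $c>0$,
\[
f(A)\geq I(n)-O(n^{1-3/d})+cn^{1-1/d}\int_0^1\alpha(E_s)^2\,ds.
\]
This proves the first claim.
It also shows that some $E_s$ satisfies~\eqref{eq:goal} when $f(A)\leq I(n)+Mn^{1-3/d}$.
\qed

\subsection{The vertex-boundary}

Here we first prove the inequality on average over certain thickenings of $A$, and then compare $A$ with its thickenings.
For $u\in[0,1)^d$, let $K_u=(dW-u)\cap\Z^d$.
Only finitely many sets $K_u$ occur.
The dilate $dW$ contains the parallelepiped spanned by $d$ independent generators, so $\Z^d+dW=\R^d$ and each $K_u$ is non-empty.

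\begin{lemma}\label{lem:average}
There is $c>0$ such that every set $A\subseteq\Z^d$ of size $n\geq1$ satisfies
\[
\int_{[0,1)^d}\bigl(f(A+K_u)-I(|A+K_u|)\bigr)\,du\geq cn^{1-1/d}\inf_{0\leq s\leq1}\alpha\bigl(A+(d+s)W\bigr)^2.
\]
\end{lemma}
\begin{proof}
Put $E_s=A+(d+s)W$ and $v(s)=\vol(E_s)^{1/d}$.
By Carath\'eodory's theorem, each point of $(d+1)W$ is a non-negative combination of at most $d+1$ points of $B_0$ with coefficients summing to $d+1$.
One coefficient is at least $1$, so $(d+1)W=dW+B_0$ and $E_1=E_0+B_0$.
Intersecting with the cosets $u+\Z^d$ gives
\[
\vol E_0=\int|A+K_u|\,du\geq n\qquad\text{and}\qquad\vol E_1=\int|A+K_u+B_0|\,du.
\]
Since $I$ is concave, Jensen's inequality bounds the integral in the statement from below by
\[
\vol E_1-\vol E_0-I(\vol E_0)=v(1)^d-\bigl(v(0)+\omega^{1/d}\bigr)^d.
\]

As in~\cite{BEKR}, we now differentiate along the parallel sets.
Each $E_s$ is a finite union of polytopes and $E_{s+\eps}=E_s+\eps W$, so the right derivative of $\vol E_s$ is $P_W(E_s)$.
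By Theorem~\ref{thm:FMP}, the increasing function $v$ satisfies $v'(s)\geq\omega^{1/d}(1+c_d\alpha(E_s)^2)$ almost everywhere.
Hence $v(1)\geq v(0)+\omega^{1/d}+c_d\omega^{1/d}\inf_s\alpha(E_s)^2$.
The lemma follows because $v(0)\geq n^{1/d}$.
\end{proof}

The comparison rests on submodularity.
Barber and Erde~\cite{BE} use a similar inequality for two translates and the edge-boundary.

\begin{lemma}\label{lem:thicken}
Fix a finite non-empty $K\subseteq\Z^d$ and a constant $C$.
Suppose that $|A|=n$ is large and $f(A)\leq Cn^{1-1/d}$.
Let $\Lambda$ be a smooth function on $(0,\infty)$ with $\Lambda\leq\varphi$ on the positive integers and $|\Lambda''|\leq Cn^{-1-1/d}$ on $[n/2,2n]$.
Then $n\leq|A+K|\leq2n$ and
\[
f(A+K)-\Lambda(|A+K|)\leq|K|\bigl(f(A)-\Lambda(n)\bigr)+O(n^{1-3/d}).
\]
The threshold for $n$ and the implied constant depend only on $B$, $K$ and $C$.
\end{lemma}
\begin{proof}
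For $1\leq j\leq|K|$, let $N_j$ be the set of points lying in at least $j$ of the translates $A+x$ with $x\in K$.
Then $N_1=A+K$ and $\sum_j|N_j|=|K|n$, and (P2) gives $|N_j|=n+O(n^{1-1/d})$.
Each point of $N_j+B_0$ lies in at least $j$ of the translates $A+B_0+x$.
So $\sum_j|N_j+B_0|\leq|K||A+B_0|$, which means that $\sum_jf(N_j)\leq|K|f(A)$.

Expand $\Lambda$ about $n$.
The linear terms cancel on summing over $j$, so
\[
\sum_j\bigl(f(N_j)-\Lambda(|N_j|)\bigr)\leq|K|\bigl(f(A)-\Lambda(n)\bigr)+O(n^{1-3/d}).
\]
Every summand on the left is non-negative, and the first is the one we want.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability} for $i=\ve$]
We claim that if $\lambda$ is large enough in terms of $B$, then for all $\eta\in(0,1)$ and $n\geq1$,
\begin{equation}\label{eq:barrier}
\varphi(n)\geq\Lambda_\eta(n),\qquad\text{where }\Lambda_\eta(x)=(1-\eta)I(x)-\lambda x^{1-3/d}.
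\end{equation}
Suppose that this fails for some $\eta$.
By~\eqref{eq:asymp}, $\varphi-\Lambda_\eta$ tends to infinity, so it attains a minimum $-\delta<0$ at some integer $n$.
Put $\Lambda=\Lambda_\eta-\delta$, and let $A$ be an optimal $n$-set.
Then $\Lambda\leq\varphi$ and $f(A)=\Lambda(n)\leq I(n)$.

In this paragraph, no implied constant depends on $\lambda$ or $\eta$.
Since $\Lambda_\eta(n)>0$, we have $\lambda=O(n^{2/d})$.
Thus $n$ is large when $\lambda$ is large, and $\Lambda''=O(n^{-1-1/d})$ on $[n/2,2n]$.
For every $u$, Lemma~\ref{lem:thicken} gives
\[
f(A+K_u)\leq\Lambda(|A+K_u|)+O(n^{1-3/d})\leq I(|A+K_u|)-\bigl(\lambda/2-O(1)\bigr)n^{1-3/d}.
\]
For large $\lambda$, this contradicts Lemma~\ref{lem:average}.
So~\eqref{eq:barrier} holds, and letting $\eta\to0$ proves the first claim of the theorem.

Now fix such a $\lambda$ and suppose that $|A|=n$ and $f(A)\leq I(n)+Mn^{1-3/d}$.
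Lemma~\ref{lem:thicken}, with $\Lambda(x)=I(x)-\lambda x^{1-3/d}$, gives $f(A+K_u)\leq I(|A+K_u|)+O(n^{1-3/d})$ for every $u$.
By Lemma~\ref{lem:average}, some $E=A+(d+s)W$ with $0\leq s\leq1$ has $\alpha(E)=O(n^{-1/d})$.
Since $\Z^d+dW=\R^d$, the sets $E$ and $\bar A$ agree outside a bounded neighbourhood of the boundary of $\bar A$.
By (P2), $E$ satisfies~\eqref{eq:goal}.
\end{proof}

\end{document}
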